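\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title[A sharp criterion for the Sakaguchi--Kuramoto transition]{A Sharp Convexity Criterion for the Sakaguchi--Kuramoto Phase Transition with Noise and Distributed Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

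\begin{abstract}
We study the McKean--Vlasov equation for noisy phase oscillators with Sakaguchi--Kuramoto coupling and an arbitrary distribution $g$ of intrinsic frequencies. For identical oscillators, a unique traveling wave branches continuously from incoherence. In the presence of phase frustration, this scenario is known to fail for some even unimodal $g$. We determine exactly when it holds. There is at most one coherent traveling wave for all values of the noise, the coupling and the frustration if and only if the Cauchy transform of $g$ maps the half-plane conformally onto a convex set. In that case the wave exists precisely when incoherence is unstable, it emerges with a square-root law, and its order parameter increases strictly with the coupling. The criterion holds for the Gaussian, Lorentzian, uniform, Laplace and logistic distributions, and requires no symmetry. Without noise, the same criterion rules out growing modes for every partially locked wave. The proof shows that the Bessel ratio $I_{\nu+1}/I_\nu$ is a convex conformal map of its order, and then averages over the frequencies by a half-plane form of the Ruscheweyh--Sheil-Small convolution theorem.
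\end{abstract}

\maketitle

\section{Introduction}

The oscillators in a natural population are never identical, they are exposed to noise, and their signals arrive with a lag. The simplest phase model with all three features is due to Kuramoto and Sakaguchi~\cite{Kuramoto,SK,Sakaguchi}:
\[
d\theta_j=\Big(\omega_j+\frac\mu N\sum_{l=1}^N\sin(\theta_l-\theta_j-\alpha)\Big)dt+\sqrt{2D}\,dB_j,\qquad j=1,\dots,N .
\]
The intrinsic frequencies $\omega_j$ are drawn from a probability measure $g$ on $\R$. The parameter $\mu>0$ is the coupling strength, $\alpha\in(-\pi/2,\pi/2)$ is the frustration, and $D\ge0$ is the noise intensity. As $N\to\infty$, the phase density $\rho(t,\theta,\omega)$ of the oscillators of frequency $\omega$ obeys the McKean--Vlasov equation
\begin{equation}\label{MV}
\begin{gathered}
\partial_t\rho=D\partial_\theta^2\rho-\partial_\theta\Big[\big(\omega+\mu\Im(Ze^{-i(\theta+\alpha)})\big)\rho\Big],\\
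Z(t)=\int_\R\int_0^{2\pi}e^{i\theta}\rho\,d\theta\,g(d\omega).
\end{gathered}
\end{equation}
The number $R=|Z|$ is the order parameter, and $\rho\equiv1/(2\pi)$ is the incoherent state.

The classical picture of synchronization is a single threshold $\mu_c$. Below it there is no coherent wave. Above it incoherence is unstable and there is exactly one coherent wave, whose order parameter grows from zero. For Lorentzian $g$ and $D=0$ this picture can be computed explicitly~\cite{SK,OA}. For identical noisy oscillators, Vukadinovic~\cite{V} recently proved existence and uniqueness of the wave for every $\alpha$, by showing that a normalized ratio of Bessel functions of imaginary order is globally invertible.

For other frequency distributions the picture can be wrong. Omel'chenko and Wolfrum~\cite{OW1,OW2} discovered even unimodal $g$ for which frustration produces several coexisting waves, coherence below the threshold, and order parameters that decrease with the coupling. Unimodality, the usual hypothesis at $\alpha=0$, is therefore not the right one. To our knowledge no substitute has been identified, and the classical picture has not been proved for Gaussian frequencies with general frustration, with or without noise.

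This paper identifies the right hypothesis. Let $\HH=\{\Re\zeta>0\}$, and let
\begin{equation}\label{G}
G(\zeta)=\int_\R\frac{g(d\omega)}{\zeta-i\omega},\qquad\zeta\in\HH,
\end{equation}
be the Cauchy transform of $g$, the function that governs the linear stability of incoherence. We say that $g$ is \emph{of convex type} if $G$ is injective and $G(\HH)$ is convex. For such $g$ we prove the classical picture for all $D>0$ and all $\alpha$ (Theorem~\ref{main1}). For every other $g$, uniqueness fails on an open set of $(\mu,\alpha)$ as soon as the noise is small (Theorem~\ref{main2}). Thus a property of the linearization at incoherence decides the global structure of the nonlinear bifurcation diagram. In the noiseless model we prove that convexity also excludes exponentially growing perturbations of the partially locked waves, at every coupling and frustration (Theorem~\ref{main3}).

The proof has two parts. Traveling waves are the solutions of an equation in which the Bessel ratio of~\cite{V} is averaged against $g$. Invertibility alone does not survive this averaging, so we first establish a stronger property: the ratio is a \emph{convex} conformal map of the order. We then recognize the averaging as a limit of Hadamard products. This brings in the theorem by which Ruscheweyh and Sheil-Small~\cite{RS} proved the P\'olya--Schoenberg conjecture~\cite{PS}. It transfers the differential inequalities that encode uniqueness, monotonicity and stability from identical oscillators to every distribution of convex type.

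Several other works are closely related. At $\alpha=0$, the long-time dynamics of identical noisy oscillators was described by Giacomin, Pakdaman and Pellegrin~\cite{GPP}, and weak disorder was treated perturbatively in~\cite{GLP}. Parametric formulas for the waves with noise and disorder appear in~\cite{Mun}. Without noise, the characteristic equation of the partially locked states was derived by Mirollo and Strogatz~\cite{MS} for $\alpha=0$ and by Omel'chenko and Wolfrum~\cite{OW2} in general. For $\alpha=0$, Dietert, Fernandez and G\'erard-Varet~\cite{DFG} deduced nonlinear stability from a strict form of the spectral condition. Pikovsky~\cite{Pik} recently found that the noiseless transition for the uniform distribution is discontinuous also under frustration. By Theorem~\ref{main1}, any amount of noise makes it continuous.

\section{The self-consistency condition for traveling waves}

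Set $z_n=\int_0^{2\pi}e^{in\theta}\rho\,d\theta$ and $H=\frac\mu2e^{-i\alpha}Z$. Then $z_0=1$, and~\eqref{MV} reads
\begin{equation}\label{modes}
\dot z_n=(in\omega-Dn^2)z_n+n(Hz_{n-1}-\overline Hz_{n+1}),\qquad n\ge1 .
\end{equation}
A \emph{traveling wave} with speed $\Omega$ is a solution that depends on $(t,\theta)$ only through $\theta-\Omega t$. It is \emph{coherent} if $Z\ne0$. Waves that differ by a rotation are identified. Throughout we write
\[
w=\frac2\mu e^{i\alpha}\in\HH,\qquad\avg f(\zeta)=\int_\R f(\zeta-i\omega)\,g(d\omega).
\]

Let $D>0$. A wave with $Z=0$ is the incoherent state. For a coherent wave we may assume that $H=h>0$ in the co-rotating frame, so that $h=\mu R/2$. Then
\begin{equation}\label{rec}
(Dn+\zeta)z_n=h(z_{n-1}-z_{n+1}),\qquad\zeta=i(\Omega-\omega).
\end{equation}
For any complex $\zeta$, the modified Bessel functions $I_{n+\zeta/D}(2h/D)$ form a rapidly decaying solution of~\eqref{rec}. Every rapidly decaying solution satisfies
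\[
\sum_{n\ge1}(Dn+\Re\zeta)|z_n|^2=h\Re(z_0\overline{z_1}).
\]
Hence, for $\Re\zeta>-D$, we have $I_{\zeta/D}(2h/D)\ne0$, the rapidly decaying solution with $z_0=1$ is unique, and $\Re z_1>0$. Its first term is $z_1=hM(\zeta,x)$, where
\begin{equation}\label{M}
x=h^2,\qquad M(\zeta,x)=\frac1h\,\frac{I_{1+\zeta/D}(2h/D)}{I_{\zeta/D}(2h/D)} .
\end{equation}
For $D=1$ and imaginary $\zeta$, this is the normalized mean resultant map of~\cite{V}. For each $h$, $\Omega$ and $\omega$, the linear Fokker--Planck equation does have a stationary probability density. Therefore, with $M_g=\avg{M(\cdot,x)}$, coherent waves correspond one-to-one to the solutions $(\Omega,x)\in\R\times(0,\infty)$ of
\begin{equation}\label{SC}
M_g(i\Omega,x)=w .
\end{equation}
Linearizing~\eqref{modes} at incoherence shows, as in~\cite{SM}, that its eigenvalues in $\HH$ are the solutions of
\begin{equation}\label{disp}
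M_g(\lambda,0)=G(\lambda+D)=w
\end{equation}
and their conjugates. We call incoherence \emph{unstable} if there is such an eigenvalue.

We record the behavior of $M$ at infinity. Rescaling time and frequencies reduces any $D>0$ to $D=1$. In that case
\[
M=\frac1{\zeta+1}\,\frac{\sum_jx^j/(j!\,(\zeta+2)_j)}{\sum_jx^j/(j!\,(\zeta+1)_j)},\qquad
\frac1{M(\zeta,x)}=\zeta+1+xM(\zeta+1,x).
\]
The first formula gives $M=(\zeta+1)^{-1}+O(|\zeta|^{-3})$, and the second then gives
\begin{equation}\label{asym}
\frac1M=\zeta+1+\frac x{\zeta+2}+O(|\zeta|^{-3}).
\end{equation}
This is uniform for $\Re\zeta\ge-3/4$ and bounded complex $x$. By Cauchy's estimates it may be differentiated in both variables for $\Re\zeta\ge-1/2$. Also $|z_1|\le1$ for imaginary $\zeta$. Dominated convergence and the maximum principle now yield:
\begin{equation}\label{props}
\parbox{0.84\textwidth}{$M_g$ is analytic near $\overline\HH\times[0,\infty)$. It satisfies $|M_g|\le x^{-1/2}$ there, and $M_g\to0$ as $\zeta\to\infty$ in $\overline\HH$, locally uniformly in $x$.}
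\end{equation}

For $D=0$ we consider, as in~\cite{SK,OW2}, the \emph{partially locked waves}. These are given by $z_n=z^n$, where
\begin{equation}\label{M0}
z=hM(\zeta,h^2),\qquad M(\zeta,x)=\frac2{\zeta+s},\qquad s=\sqrt{\zeta^2+4x},
\end{equation}
the root being continued from $\HH$, where $\Re s>0$. Locked oscillators thus sit at their stable phase, and the others are spread according to their invariant density. The self-consistency condition is again~\eqref{SC}. Linearizing $\dot z=-\zeta z+H-\overline Hz^2$ leads to the characteristic function~\cite{MS,OW2}
\begin{equation}\label{chi}
\chi=(w-J_0)(\overline w-J_0^*)-J_2J_2^*,\qquad J_j(\lambda)=\Big\langle\frac{z^j}{\lambda+s}\Big\rangle(i\Omega),
\end{equation}
where $J^*(\lambda)=\overline{J(\overline\lambda)}$. Its zeros in $\HH$ are the unstable eigenvalues of the wave.

\section{Frequency distributions of convex type}

A prime denotes differentiation in $\zeta$, and $\xi$ denotes a real variable tending to $+\infty$.

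\begin{definition}
A holomorphic function on a disk or a half-plane is \emph{convex} if it is injective and has convex image. The distribution $g$ is \emph{of convex type} if $G$ is convex on $\HH$.
\end{definition}

\begin{lemma}\label{crit}
Let $f$ be holomorphic in $\HH$, with $f'\ne0$, and let $P=-f''/f'$. If $f$ is convex, then $\Re P\ge0$ and $|P|\le2/\Re\zeta$. Conversely, if $\Re P\ge0$ and $\xi P(\xi)\to2$, then $f$ is convex. In particular, $g$ is of convex type if and only if
\[
G'\ne0\quad\text{and}\quad\Re(G''/G')\le0\quad\text{in }\HH .
\]
\end{lemma}

\begin{proof}
In the disk variable $(1-\zeta)/(1+\zeta)$, the classical criterion for convexity~\cite[\S2.5]{Duren} says that $\zeta-\frac12(\zeta^2-1)P$ has positive real part. This function equals $1$ at $\zeta=1$. By Herglotz's theorem, the criterion is therefore equivalent to a representation
\[
\zeta-\tfrac12(\zeta^2-1)P=\tau_\infty\zeta+\int_\R\frac{1-it\zeta}{\zeta-it}\,\tau(dt),
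\]
with $\tau,\tau_\infty\ge0$ and $\tau(\R)+\tau_\infty=1$. This in turn is equivalent to $P=2\int(\zeta-it)^{-1}\tau(dt)$ with $\tau(\R)\le1$. By Nevanlinna's theorem, every $P$ with $\Re P\ge0$ and $\xi P(\xi)\to2$ has this form. Finally, $\xi^2G'(\xi)\to-1$ and $\xi^3G''(\xi)\to2$.
\end{proof}

Let $*$ denote the Hadamard product of power series. We use the following theorem of Ruscheweyh and Sheil-Small (\cite[\S2]{RS}; see also~\cite[\S8.3]{Duren}).

\begin{theorem}\label{RS}
Let $\varphi$ and $\varphi_1$ be convex in the unit disk, with $\varphi(0)=0$, and let $\psi(v)=v\varphi_1'(v)$. Then $\varphi*\psi$ has no zeros in $0<|v|<1$. If $F$ is holomorphic and $\Re F\ge0$, then $\Re\big[(\varphi*(\psi F))/(\varphi*\psi)\big]\ge0$.
\end{theorem}

The next lemma carries this over to averages over frequencies. Its conditions at infinity are required in every half-plane $\Re\zeta\ge\beta>0$.

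\begin{lemma}[averaging]\label{avg}
Let $g$ be of convex type. Let $S$ and $F$ be holomorphic in $\HH$, with
\[
S\ne0,\quad\Re(S'/S)\le0,\quad\zeta^2S\to c\ne0,\qquad\Re F\ge0,\quad F=O(|\zeta|).
\]
Then $\avg S$ has no zeros in $\HH$, and
\[
\Re\frac{\avg{SF}}{\avg S}\ge0\quad\text{in }\HH .
\]
The inequality is strict if $\zeta F$ or $F/\zeta$ has a finite nonzero limit.
\end{lemma}

\begin{proof}
Cauchy's estimates give $\xi S'(\xi)/S(\xi)\to-2$, so a primitive of $S$ is convex by Lemma~\ref{crit}. Assume first that $F$ is bounded. For $\eps>0$ put
\[
v=e^{-2\eps u},\qquad T_\eps(u)=\frac{\tanh\eps u}\eps=\frac1\eps\,\frac{1-v}{1+v},
\]
and define on the unit disk
\[
\varphi(v)=G(T_\eps)-G(1/\eps),\qquad\psi(v)=S(T_\eps)\,T_\eps'(u),\qquad F_\eps(v)=F(T_\eps).
\]
Since $\partial_u=-2\eps v\partial_v$, these functions satisfy the hypotheses of Theorem~\ref{RS}. Let $\zeta\in\HH$ and $b=\frac12\Re\zeta$. As $\psi(0)=0$, the integral formula for the Hadamard product gives
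\begin{equation}\label{had}
\frac{(\varphi*(\psi F_\eps))(e^{-2\eps\zeta})}{2\eps}
=\frac1{2\pi}\int_{|y|<\pi/2\eps}G\big(T_\eps(\zeta-u)\big)\,(SF)\big(T_\eps(u)\big)\,T_\eps'(u)\,dy,
\end{equation}
where $u=b+iy$. For small $\eps$, both values of $T_\eps$ have real part at least $\eps^{-1}\tanh\eps b\ge b/2$. Moreover,
\[
\frac{|T_\eps'(u)|}{|T_\eps(u)|^2}=\frac{\eps^2}{\sinh^2\eps b+\sin^2\eps y}\le\frac1{b^2+4y^2/\pi^2}.
\]
By dominated convergence, \eqref{had} is locally bounded in $\zeta$ and tends, as $\eps\to0$, to
\[
\frac1{2\pi i}\int_{\Re u=b}G(\zeta-u)(SF)(u)\,du=\avg{SF}(\zeta).
\]
The last equality follows from~\eqref{G}, Fubini's theorem and Cauchy's formula. The convergence is locally uniform by Vitali's theorem. Since $\xi^2\avg S(\xi)\to c$, the function $\avg S$ is not identically zero. Hurwitz's theorem, applied with $F=1$, shows that it has no zeros. The inequality of Theorem~\ref{RS} then passes to the limit.

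For general $F$, apply this to $F/(1+\delta F)$ and let $\delta\to0^+$, using $|F/(1+\delta F)|\le|F|$ and the boundedness of $SF$. Under the last hypothesis, the quotient behaves along the real axis like a nonzero multiple of $\xi^{\mp1}$. It is therefore not constant, and its real part is strictly positive.
\end{proof}

For bounded $F$, applying the lemma to affine functions of $F$ shows that $\avg{SF}/\avg S$ lies in the closed convex hull of $F(\HH)$.

\begin{proposition}\label{examples}
The class of distributions of convex type is closed under affine changes of variable, weak limits, convolution with Lorentzians, and convolution with its own members of finite variance. It contains the point masses, the Lorentzian, uniform, exponential and Gaussian distributions, and all P\'olya frequency densities. The last include the Laplace, logistic and hyperbolic secant densities.
\end{proposition}

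\begin{proof}
We use Lemma~\ref{crit}. Affine invariance is clear, and weak limits are covered by Hurwitz's theorem. Convolution with a centered Lorentzian of width $\gamma$ replaces $G(\zeta)$ by $G(\zeta+\gamma)$. If $g_2$ is of convex type with finite variance, then $\zeta^2G_2'\to-1$ in each half-plane $\Re\zeta\ge\beta>0$. Lemma~\ref{avg}, with $S=G_2'$ and $F=-G_2''/G_2'$, shows that $g*g_2$ is of convex type whenever $g$ is.

For the point mass at $0$ we have $G=1/\zeta$. For the uniform distribution on $[-1,1]$ we have $G'=-1/(\zeta^2+1)$, so $-G''/G'=(\zeta-i)^{-1}+(\zeta+i)^{-1}$. The Gaussian follows by the central limit theorem. For the density $e^{-\omega}$ on $(0,\infty)$, integration by parts gives
\[
G''=iG'+\frac i{\zeta^2},\qquad E:=-\zeta^2G'=\int_0^\infty\frac{\omega e^{-\omega}\,d\omega}{1-i\omega/\zeta}.
\]
Since $\Im E>0$, we get $G'\ne0$ and $\Re(G''/G')=\Im(1/E)<0$. By Schoenberg's theorem~\cite{Sch}, every P\'olya frequency density is a weak limit of convolutions of affine images of this exponential density.
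\end{proof}

\begin{remark}
The even unimodal mixture, with equal weights, of the centered Lorentzians of widths $\gamma$ and $1+\gamma$ is not of convex type when $\gamma$ is small. Indeed, $\Re(G''/G')(i/2)\to4/5$ as $\gamma\to0$. Mixtures of this kind are among the examples of~\cite{OW1,OW2}.
\end{remark}

\section{Statements of the main results}

The first theorem establishes the classical picture for distributions of convex type.

\begin{theorem}\label{main1}
Let $g$ be of convex type, $D>0$ and $|\alpha|<\pi/2$. There is $\mu_c\in(0,\infty)$ such that
\begin{equation}\label{muc}
\{t>0:\ te^{i\alpha}\in G(D+\HH)\}=(0,2/\mu_c),
\end{equation}
and the following hold.
\begin{enumerate}
\item For $\mu\le\mu_c$, incoherence is not unstable, and~\eqref{MV} has no coherent traveling wave.
\item For $\mu>\mu_c$, incoherence is unstable, and~\eqref{MV} has exactly one coherent traveling wave.
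\item Its speed $\Omega$ and its squared order parameter $R^2$ extend to real-analytic functions of $\mu\in[\mu_c,\infty)$, with
\[
R(\mu_c)=0\qquad\text{and}\qquad\frac{d(R^2)}{d\mu}>0\quad\text{on }[\mu_c,\infty).
\]
\end{enumerate}
\end{theorem}

For $g=\delta_0$ the set $G(D+\HH)$ is a disk and $\mu_c=2D\sec\alpha$, so we recover the existence and uniqueness theorem of~\cite{V}. The second theorem shows that the hypothesis is necessary.

\begin{theorem}\label{main2}
Let $g$ be any probability measure on $\R$.
\begin{enumerate}
\item If $D>0$ and incoherence is unstable, there is at least one coherent traveling wave.
\item If $g$ is not of convex type, then for every sufficiently small $D>0$ there is a nonempty open set of pairs $(\mu,\alpha)$ with at least two coherent traveling waves.
\end{enumerate}
Consequently, there is at most one coherent wave for all $D>0$, $\mu>0$ and $|\alpha|<\pi/2$ if and only if $g$ is of convex type.
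\end{theorem}

The third theorem concerns the original noiseless model of~\cite{SK}. We write $\hat g(t)=\int e^{i\omega t}g(d\omega)$.

\begin{theorem}\label{main3}
Let $g$ be of convex type, $D=0$ and $|\alpha|<\pi/2$.
\begin{enumerate}
\item For every $\mu$ and every partially locked wave, the characteristic function~\eqref{chi} has no zero with $\Re\lambda>0$.
\item Suppose that $\hat g$ decays exponentially, as it does for the Gaussian, Lorentzian and logistic distributions. Then~\eqref{muc} defines $\mu_c\in(0,\infty)$. There is no partially locked wave for $\mu\le\mu_c$, and there is exactly one for $\mu>\mu_c$.
\end{enumerate}
\end{theorem}

\begin{remark}
Some regularity is needed in Theorem~\ref{main3}(2), since the uniform distribution has a continuum of waves at the threshold when $\alpha=0$. Theorem~\ref{main3}(1) is a spectral statement and does not exclude zeros on the imaginary axis. We do not prove nonlinear stability, and for $D>0$ we make no claim about the stability of the wave.
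\end{remark}

\section{Convexity and monotonicity of the mean resultant map}

In this section $D=1$. Its purpose is to prove the following.

\begin{proposition}\label{key}
For each $x\ge0$ there is $\beta>0$ such that, in the half-plane $\Re\zeta>-\beta$, we have $M'\ne0$ and the three functions
\[
P=-\frac{M''}{M'},\qquad L=\frac{\partial_xM}{M'},\qquad\Xi=-\frac{M+2x\partial_xM}{M'}
\]
have positive real part.
\end{proposition}

Geometrically, the domains $M(\HH,x)$ are convex and shrink as $x$ grows, while the domains $\sqrt x\,M(\HH,x)$ expand. By~\eqref{asym}, $M'\sim-\zeta^{-2}$ and
\begin{equation}\label{PLX}
P=\frac2{\zeta+1}+O(|\zeta|^{-3}),\quad L=\frac1{\zeta+2}+O(|\zeta|^{-3}),\quad\Xi=\zeta+1+O(|\zeta|^{-1}).
\end{equation}
The error terms vanish when $x=0$, which settles that case. For $x>0$, \eqref{PLX} gives the claim for $\Re\zeta\ge-1/2$ and $|\zeta|$ large. By the minimum principle and compactness, it remains to show that $M'\ne0$ on $\overline\HH$ and that the three real parts are positive at $\zeta=ik$, $k\in\R$. This is done in Lemmas~\ref{convex}, \ref{shrink} and~\ref{expand}. We write $r=2\sqrt x$ and $m=\sqrt x\,M=I_{\zeta+1}(r)/I_\zeta(r)$.

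\subsection{Convexity in the order}

\begin{lemma}\label{ratio}
The function $A=I_0/I_1$ is decreasing and strictly convex on $(0,\infty)$.
\end{lemma}

\begin{proof}
We have $A'=1-A^2+A/y$, and $b:=yA(y)\ge2$. Differentiating twice shows that, at a zero of $A''$,
\[
y^2A'=-\vartheta,\qquad y^4A'''=2(b+\vartheta-\vartheta^2)>0,\qquad\text{where }\vartheta=\frac b{2b-1}\in(0,1).
\]
Near $0$ we have $A''\sim4/y^3>0$, so $A''$ has no first zero. Since $A\to1$ at infinity, $A$ is decreasing.
\end{proof}

\begin{lemma}\label{convex}
For $x>0$, we have $M'\ne0$ and $\Re P>0$ on $\overline\HH$, and $M$ is convex on $\HH$. No tangent line of the curve $k\mapsto M(ik,x)$ passes through $0$.
\end{lemma}

\begin{proof}
Write $m(ik)=I_{1+ik}I_{-ik}/(I_{ik}I_{-ik})$. Neumann's product formula~\cite[\S5.43]{Watson} gives
\begin{equation}\label{mix}
m(ik)=\frac{\int_{-\pi/2}^{\pi/2}I_1(y)\,e^{-i\psi}\,e^{2k\psi}\,d\psi}{\int_{-\pi/2}^{\pi/2}I_0(y)\,e^{2k\psi}\,d\psi},\qquad y=2r\cos\psi .
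\end{equation}
Consider a line $\Re(cm)=b$, with $c\in\mathbb C\setminus\{0\}$ and $b\ge0$. Its intersections with the curve~\eqref{mix} are the real zeros of the Laplace transform
\begin{equation}\label{lap}
k\mapsto\int_{-\pi/2}^{\pi/2}I_1(y)\,f(\psi)\,e^{2k\psi}\,d\psi,\qquad f(\psi)=bA(y)-\Re(ce^{-i\psi}).
\end{equation}
If $b=0$, then $f$ changes sign at most once. If $b>0$, Lemma~\ref{ratio} gives
\[
f_{\psi\psi}+f=b\big(4r^2\sin^2\psi\,A''(y)-yA'(y)+A(y)\big)>0 .
\]
Thus $f/\cos\psi$ is a strictly convex function of $\tan\psi$, and $f$ changes sign at most twice. By Laguerre's rule of signs~\cite[Part~V, Ch.~1]{PSz}, the number of real zeros of~\eqref{lap}, counted with multiplicity, is at most the number of sign changes of $f$.

Hence every line meets the curve at most twice, and every line through $0$ meets it at most once, counting multiplicities. It follows that the curve is simple and regular, that its curvature never vanishes, and that no tangent passes through $0$. The curve avoids $0$ and tends to $0$ at both ends, so together with $0$ it forms a Jordan curve. By the argument principle $M$ is injective on $\HH$, and so $M'\ne0$ on $\overline\HH$.

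Nonvanishing curvature means $\Re P(ik)\ne0$. The sign is positive by~\eqref{PLX}. The minimum principle and Lemma~\ref{crit} complete the proof.
\end{proof}

\subsection{Monotonicity in the amplitude}

Following~\cite{V}, we use the positive coefficients
\[
a_n=\frac{(2n)!}{n!^2\prod_{j=1}^n(j^2+k^2)},\qquad n\ge0 .
\]
The series for a product of two Bessel functions~\cite[\S5.41]{Watson} gives
\begin{equation}\label{series}
M(ik,x)=\frac{\sum_{n\ge1}(n-ik)a_nx^n}{2\sum_{n\ge1}a_{n-1}x^n},\qquad
|m(ik)|^2=\frac{\sum_{n\ge0}\frac n{n+1}a_nx^n}{\sum_{n\ge0}a_nx^n}.
\end{equation}
The next lemma is equivalent to the nonvanishing of the Jacobian proved in~\cite{V}. We include a short proof, which rests on the same covariance inequalities.

\begin{lemma}\label{shrink}
For $x>0$ and $k\in\R$, we have $\Re L(ik)>0$.
\end{lemma}

\begin{proof}
By symmetry let $k\ge0$. Take expectations with respect to the law on $\{1,2,\dots\}$ with weights proportional to $a_nx^n$, and put $B=n/(2n-1)$. Since $2a_{n-1}=B(n^2+k^2)a_n$,
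\[
M=\frac{\E n-ik}{\E[B(n^2+k^2)]}.
\]
By Lemma~\ref{convex}, the tangent line at this point is the zero set of an affine function $\ell(p)=1-b\Re p+c\Im p$ that is positive on $M(\HH,x)$. As $M'$ is an inner normal, we must show that $\partial_x\ell(M)>0$, with $b$ and $c$ fixed. Put
\[
\phi=B(n^2+k^2)-bn-ck,\qquad\sigma_n=-\partial_k\log a_n=\sum_{j=1}^n\frac{2k}{j^2+k^2}.
\]
The conditions $\ell(M)=0$ and $\partial_k\ell(M)=0$ read
\begin{equation}\label{tangent}
\E\phi=0,\qquad c=2k\E B-\E[\sigma\phi],
\end{equation}
and the claim is that $\E[n\phi]>0$.

Suppose that $\E[n\phi]\le0$. With $u=2n-1$ we have $B=\frac12(1+1/u)$ and $n^2B=\frac18(u^2+3u+3+1/u)$. So $\phi$ is strictly convex in $n$, and $\{\phi<0\}$ is a finite nonempty interval of integers. The sequence $\sigma$ is concave and nondecreasing. A chord of its piecewise linear extension therefore provides an affine function $\ell_0+\ell_1n$, with $\ell_1\ge0$, that lies below $\sigma$ on this interval and above $\sigma$ outside it. Hence $\E[\sigma\phi]\le\ell_1\E[n\phi]\le0$.

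Now~\eqref{tangent} gives $c\ge2k\E B$, and then $b\E n\le\E[n^2B]-k^2\E B$. Consequently
\begin{align*}
\E[n\phi]&=\Cov(n,n^2B)+k^2\Cov(n,B)-b\Var n\\
&\ge\Big\{\E[n^3B]-\frac{\E[n^2]\E[n^2B]}{\E n}\Big\}+k^2\Big\{\Cov(n,B)+\frac{\E B}{\E n}\Var n\Big\}.
\end{align*}
The first brace is $\E n$ times the covariance of the increasing sequences $n$ and $nB$ under the size-biased law, so it is positive. For the second, let $\bar u=\E u$. Since $u\ge1$,
\[
-\Cov(n,B)=\frac14\E\frac{(u-\bar u)^2}{u\bar u}\le\frac{\Var n}{\bar u},
\]
while Jensen's inequality gives $\E B\ge\frac12(1+1/\bar u)=\E n/\bar u$. So the second brace is nonnegative. Thus $\E[n\phi]>0$, a contradiction.
\end{proof}

\begin{lemma}\label{expand}
For $x>0$ and $k\in\R$, we have $\Re\Xi(ik)>0$.
\end{lemma}

\begin{proof}
Note that $\Xi=-r\partial_rm/m'$, and put $Q=-m/m'=\Xi+2xL$. Differentiating the Riccati equation $r\partial_rm=r(1-m^2)-(2\zeta+1)m$ in $r$ and in $\zeta$ yields
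\begin{equation}\label{Xiode}
r\partial_r\Xi=\Xi+Q-2Q(\Xi-\zeta).
\end{equation}
At $\zeta=ik$ we also have
\begin{equation}\label{ray}
\Re\frac{\Xi-\zeta}Q=(r\partial_r+k\partial_k)\log|m|\ge0 .
\end{equation}
Indeed, by~\eqref{series}, $(r\partial_r+k\partial_k)|m|^2$ is the covariance of the two increasing sequences $n/(n+1)$ and
\[
(r\partial_r+k\partial_k)\log(a_nx^n)=\sum_{j=1}^n\frac{2j^2}{j^2+k^2}.
\]

Fix $k$. At $r=0$ we have $\Re\Xi=1$. At a first zero of $\Re\Xi$, the number $\Xi-\zeta$ would be imaginary, and $\Re Q=2x\Re L>0$ by Lemma~\ref{shrink}. Then~\eqref{Xiode} and~\eqref{ray} would give
\[
r\partial_r\Re\Xi=\Re Q+2|Q|^2\Re\frac{\Xi-\zeta}Q>0,
\]
which is impossible at a first zero.
\end{proof}

This completes the proof of Proposition~\ref{key}.

\section{Proofs of the main results}

\subsection{Counting waves}

For fixed $w\in\HH$, let $N(x)$ be the number of roots of $M_g(\zeta,x)=w$ in $\HH$, with multiplicity. By~\eqref{props}, the roots in $\overline\HH$ remain bounded for bounded $x$, and there are none for $x>|w|^{-2}$. So $N(x)=0$ for large $x$, and $N$ can change only when a root lies on the imaginary axis. For $x>0$ such a root is precisely a coherent wave, by~\eqref{SC}. By~\eqref{disp}, incoherence is unstable if and only if $N(0)\ge1$. A simple root moves according to
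\begin{equation}\label{move}
\frac{d\zeta}{dx}=-L_g(\zeta,x),\qquad L_g=\frac{\partial_xM_g}{M_g'} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main1}]
The set $G(D+\HH)\subset\HH$ is bounded and open, it is convex by Lemma~\ref{crit}, and $0$ lies on its boundary. Since $\zeta G(\zeta)\to1$ along rays in $\HH$, it contains points with arguments on both sides of $\alpha$. This proves~\eqref{muc}. As $G$ is injective, $N(0)=1$ for $\mu>\mu_c$ and $N(0)=0$ otherwise.

We may assume $D=1$. Fix $x\ge0$. By Proposition~\ref{key} and~\eqref{PLX}, Lemma~\ref{avg} applies in the shifted half-plane $\Re\zeta>-\beta$, with $S=M'$ and with $F=L$ or $F=\Xi$. Therefore, on $\overline\HH$,
\begin{equation}\label{signs}
M_g'\ne0,\qquad\Re L_g>0,\qquad\Re\Xi_g>0,\qquad\text{where }\Xi_g=-\frac{M_g+2x\partial_xM_g}{M_g'} .
\end{equation}
By~\eqref{move}, every root on the imaginary axis is simple and crosses the axis transversally from right to left as $x$ increases. This includes $x=0$, where such a root does not enter $\HH$. Hence each coherent wave lowers $N$ by one, and nothing raises it. The number of coherent waves is therefore $N(0)$, which proves (1) and (2).

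By~\eqref{signs}, the map $(\Omega,x)\mapsto M_g(i\Omega,x)$ is an analytic local diffeomorphism, also at $x=0$. At $\mu=\mu_c$, the point $w$ lies on the curve $M_g(i\R,0)$. Differentiating~\eqref{SC} at fixed $\alpha$ gives
\[
i\frac{d\Omega}{d\mu}+L_g\frac{dx}{d\mu}=-\frac{M_g}{\mu M_g'}=\frac{\Xi_g+2xL_g}\mu .
\]
Taking real parts shows that $dx/d\mu>0$. So the local branch through $x=0$ is the unique wave for $\mu$ slightly above $\mu_c$. Since $R^2=4x/\mu^2$, we also obtain
\[
\frac{d(R^2)}{d\mu}=\frac4{\mu^3}\,\frac{\Re\Xi_g}{\Re L_g}>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
If $N(0)\ge1$, then $N(x)\ge1$ for small $x>0$, while $N(x)=0$ for large $x$. So a root lies on the axis for some $x>0$. This proves (1).

For (2), suppose that there is a sequence of values $D\to0$ for which the set of $w$ with at least two waves has empty interior. We show that $g$ is of convex type. Fix one such $D$. The Jacobian of $(\Omega,x)\mapsto M_g(i\Omega,x)$ is $-\mathcal J$, where
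\[
\mathcal J=\Re\big(\overline{M_g'}\,\partial_xM_g\big).
\]
By Sard's theorem, almost every $w\in\HH$ is a regular value that does not lie on the curve $M_g(i\R,0)$. Such a $w$ has at most one preimage, since two regular preimages would persist for all nearby $w$. By~\eqref{move}, $N(0)=0$ if there is no preimage, and otherwise $N(0)$ equals the sign of $\mathcal J$ at the preimage.

Two conclusions follow. First, $N(0)\le1$ for almost every $w$, so $G$ is injective on $D+\HH$. Second, since $N(0)$ cannot be negative, $\mathcal J\ge0$ on $\R\times(0,\infty)$, and hence also at $x=0$. Letting $D\to0$ in the first conclusion shows that $G$ is injective on $\HH$, and so $G'\ne0$.

Next, $\partial_xM(\zeta,0)=-(\zeta+D)^{-2}(\zeta+2D)^{-1}$. Partial fractions give
\[
L_g(\zeta,0)=\frac1D\Big(1-\frac{G(\zeta+2D)-G(\zeta+D)}{D\,G'(\zeta+D)}\Big).
\]
By Koebe's distortion theorem, $|G'(\zeta+D+t)|\le C|G'(\zeta+D)|$ for $\zeta\in\overline\HH$ and $0\le t\le D$. Thus $L_g(\cdot,0)$ is bounded on $\overline\HH$. Its real part is nonnegative on the axis, because $\mathcal J\ge0$, and hence throughout $\HH$. As $D\to0$ at fixed $\zeta\in\HH$, it converges to $-G''/(2G')$. By Lemma~\ref{crit}, $g$ is of convex type.

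The final assertion follows from (2) and Theorem~\ref{main1}.
\end{proof}

\subsection{The noiseless model}

\begin{proof}[Proof of Theorem~\ref{main3}]
(1) By rescaling we may assume $h=1$. Then $z$ maps $\HH$ conformally onto the half-disk $\{|z|<1,\ \Re z>0\}$, and
\[
\zeta=\frac1z-z,\qquad s=\frac1z+z,\qquad z'=-\frac zs .
\]
Since $w=\avg z$ and $zs=1+z^2$, we have $w-J_0=\lambda J_1+J_2$. Therefore
\begin{equation}\label{factor}
\chi=\lambda\big(\lambda J_1J_1^*+J_2J_1^*+J_1J_2^*\big).
\end{equation}
We first evaluate the averages $J_j$ at $\eps+i\Omega$, with $\eps>0$, instead of at $i\Omega$.

Given $\lambda\in\HH$, choose $a$ with $a+1/a=\lambda$ and $|a|\le1$. Then $\Re a>0$, and
\[
\frac z{\lambda+s}=SF,\qquad S=\frac{az^2}{1+az},\qquad F=\frac1{z+a}.
\]
We have $S\ne0$, $\zeta^2S\to a$, and
\[
-\frac{S'}S=\frac1s+\frac1{s+a(1+z^2)} .
\]
Now $\Re s\ge2\Re z$ and $1+z^2=1-|z|^2+2z\Re z$. Hence
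\[
\Re\big(s+a(1+z^2)\big)\ge2\Re z\,\big(1+\Re(az)\big)>0,
\]
so $S$ satisfies the hypotheses of Lemma~\ref{avg}.

The function $F$ takes its values in the convex set
\[
\{p:\ \Re(1/p)\ge\Re a,\ \Re p\ge\tfrac14\Re a\},
\]
which is compact and does not contain $0$. By Lemma~\ref{avg}, $J_1/\avg S=\avg{SF}/\avg S$ lies in the same set. Thus $J_1\ne0$. Since $J_2=\avg S-aJ_1$, we also get $\Re(J_2/J_1)\ge0$.

The same holds at $\overline\lambda$. So the right side of~\eqref{factor}, which equals
\[
\lambda J_1J_1^*\Big(\lambda+\frac{J_2}{J_1}+\frac{J_2^*}{J_1^*}\Big),
\]
has no zeros in $\HH$. As $\eps\to0$, it converges to $\chi$ locally uniformly in $\HH$. Since $\chi(\lambda)\to|w|^2\ne0$ as $\lambda\to+\infty$, Hurwitz's theorem shows that $\chi$ has no zeros in $\HH$.

(2) The function $G(\zeta)=\int_0^\infty e^{-\zeta t}\hat g(t)\,dt$ extends holomorphically to a half-plane $\Re\zeta>-\beta$, and it tends to $0$ at infinity in $\overline\HH$. In particular $G(\HH)$ is bounded, and~\eqref{muc} follows as before. The function~\eqref{M0} is the Cauchy transform of a semicircle law, so
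\[
M_g(\zeta,x)=\frac2\pi\int_{-1}^1G(\zeta-2it\sqrt x)\sqrt{1-t^2}\,dt .
\]
This is even in $\sqrt x$. Hence~\eqref{props} holds, and the counting argument is available.

For each $x\ge0$ the function $M$ is convex, since its image is a half-disk or a half-plane. Also $\partial_xM/M'=M$ has positive real part. Lemma~\ref{avg} therefore gives
\[
M_g'\ne0,\qquad\Re(M_g''/M_g')\le0,\qquad\Re L_g\ge0\qquad\text{in }\HH .
\]
A zero of $M_g'$ on the axis would make $\Re(M_g''/M_g')$ positive just to its right. So $M_g'\ne0$ and $\Re L_g\ge0$ on $\overline\HH$.

Let a root $\zeta(x)$ lie on the axis at $x=x_0$. It is simple and depends analytically on $x$. Near that point, $\Re L_g\ge-C|\Re\zeta|$. By~\eqref{move} and Gronwall's inequality, $\Re\zeta(x)\le0$ just after $x_0$, and $\Re\zeta(x)\ge0$ just before $x_0$ if $x_0>0$. The analytic function $\Re\zeta(x)$ cannot vanish identically. Otherwise the root, which stays bounded and simple, could be continued along the axis for all larger $x$, contrary to~\eqref{props}. So every root on the axis crosses it from right to left, and the number of partially locked waves is again $N(0)$.
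\end{proof}

\end{document}
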